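\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{propB}{Proposition B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{propD}{Proposition D}

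\begin{document}
\title{Simplicity of canonical quantizations of Coulomb branches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a connected complex reductive group, $N$ a finite
dimensional $G$-module and $X$ the Coulomb branch of $(G,N)$. Assume
that the standard grading makes $X$ a cone. We construct the canonical
quantization of $X$ as an explicit algebra of difference operators and
show that it is simple. This proves the simplicity conjecture of Losev,
Mason-Brown and Matvieievskyi for all such Coulomb branches, whether or
not they have a symplectic resolution.
\end{abstract}

\section{Introduction}\label{intro}

Let $X$ be a conical symplectic singularity over $\bbC$. By a theorem
of Losev \cite{L2}, the filtered quantizations of $\bbC[X]$ are
parametrized by a vector space modulo a finite reflection group. The
one with parameter $0$ is called the {\em canonical quantization}.
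Losev, Mason-Brown and Matvieievskyi conjecture that it is always a
simple algebra, \cite{LMM}, Conjecture 5.14; see also \cite{L3},
Conjecture 3.1. They verify this for covers of nilpotent orbits, for
quiver varieties of finite or affine type and for symplectic quotient
singularities.

In this paper we settle the conjecture for the Coulomb branches of
Braverman, Finkelberg and Nakajima \cite{BFN}. We do not prove it for
arbitrary $X$. Let $G$ be a connected reductive group and $N$ a finite
dimensional $G$-module. For a cocharacter $\lambda$ of a maximal torus
put
\begin{equation}\label{d}
d(\lambda)=\sum_{\chi}|\chi(\lambda)|-\sum_{\alpha}|\alpha(\lambda)|,
\end{equation}
where $\chi$ runs over the weights of $N$, with multiplicity, and
$\alpha$ over all roots of $G$. The Coulomb branch has symplectic
singularities \cite{Be}. Its standard grading is conical exactly when
$d(\lambda)>0$ for all $\lambda\neq0$, that is, when the gauge theory
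is good or ugly.

\begin{thmA}
If $d(\lambda)>0$ for all $\lambda\neq 0$, then the canonical
quantization of the Coulomb branch of $(G,N)$ is simple.
\end{thmA}

The main difficulty is to find the canonical quantization. In general
it is not among the quantizations constructed from $(G,N)$ in
\cite{BFN}, even when $G=\bbC^\times$, see \S\ref{examples}. We
therefore replace $N$ by a {\em weight system}, by which we mean a list
$\Psi=(O_1,\ldots,O_s)$ of Weyl group orbits of nonzero characters. It
need not be the list of weights of any $G$-module. To $\Psi$ we attach
a graded algebra $A$ over $\bbC[m_1,\ldots,m_s,\hbar]$, and we write
$A(m,\hbar)$ for its specializations.

Call $\Psi$ {\em primitive} if each character in it maps the
cocharacter lattice onto $\bbZ$. Every orbit of nonzero weights of $N$
has the form $kO$, where $k\geq1$ and $O$ is primitive. Replacing each
occurrence of $kO$ by $k$ copies of $O$ gives a primitive weight system
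$\Psi(N)$. This does not change the function \eqref{d}.

\begin{propB}
For $\Psi=\Psi(N)$, the graded Poisson algebra $A(0,0)$ is the
coordinate ring of the Coulomb branch of $(G,N)$.
\end{propB}

\begin{thmC}
Let $\Psi$ be a primitive weight system with $d(\lambda)>0$ for
$\lambda\neq0$, and suppose that $X=\Spec A(0,0)$ is a conical
symplectic singularity. Then $A(0,1)$ is the canonical quantization of
$X$.
\end{thmC}

\begin{propD}
Let $\Psi$ be any weight system. If $|\re m_i|<1/2$ for all $i$, then
$A(m,1)$ is simple.
\end{propD}

Theorem A is an immediate consequence of these three results.

The construction of $A$ adapts known descriptions of the algebras of
\cite{BFN}. The divisibility conditions that define it are a form of
Teleman's gluing theorem \cite{T}, and our basis is built from paths as
in Webster's work \cite{W1}. A description by residues is given in
\cite{Kl}. The proof of Proposition D is elementary. It combines a
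standard argument for Galois orders \cite{FO} with the analysis of
weights by chambers, which is due to Musson and Van den Bergh \cite{MV}
for tori and is developed for Coulomb branches in \cite{W2}. The new
step is Theorem C, together with the passage to $\Psi(N)$ that makes it
true.

The paper is organized as follows. After fixing notation we construct
$A$ and an anti-automorphism of it. We then show that, for primitive
$\Psi$, suitable masses $m_i$ remove all singularities of codimension
two. An integral shift of these masses gives a bimodule, and hence a
difference equation for the period of the quantization. This equation
and the anti-automorphism force the period to be independent of
$\hbar$, which yields Theorem C. The last section contains examples.

\section{Notation}\label{notation}

\subsection{Difference operators}

Fix a maximal torus of $G$, with cocharacter lattice $\Lambda$, Lie
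algebra $\ft$ of dimension $r$ and Weyl group $W$. The group
$\hW=\Lambda\rtimes W$ acts on $\ft_\bbR=\Lambda\otimes\bbR$, and
$t_\lambda$ denotes translation by $\lambda$. Fix a weight system
$\Psi=(O_1,\ldots,O_s)$. Sums and products over $(i,\chi)$ are taken
over $1\leq i\leq s$ and $\chi\in O_i$.

Set $S=\bbC[\ft][m_1,\ldots,m_s,\hbar]$. The group $\hW$ acts on $S$.
It fixes $m_i$ and $\hbar$, the action of $W$ is the usual one, and
$t_\lambda(\chi)=\chi-\chi(\lambda)\hbar$ for $\chi\in\ft^*$. An {\em
affine root} is an element $a=\alpha+n\hbar$, with $\alpha$ a root and
$n\in\bbZ$. It determines the {\em root hyperplane} $\alpha+n=0$ in
$\ft_\bbR$ and the reflection $s_a=t_{-n\alpha^\vee}s_\alpha$. Let $S'$
be obtained from $S$ by inverting the affine roots, and set
\[
\cK=S'\rtimes\hW,\qquad \partial_a=a^{-1}(1-s_a)\in\cK .
\]

The {\em nil-Hecke algebra} $\cN$ is the subalgebra of $\cK$ generated
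by $S$, $\hW$ and the $\partial_a$, see \cite{KK}. Let $C$ be an alcove
whose closure contains $0$, and let $\ell(w)$ be the number of root
hyperplanes separating $C$ from $wC$. Then $\cN$ is a free left
$S$-module with the usual basis $\partial_w$, $w\in\hW$, and
\begin{equation}\label{tri}
\partial_w\in\pm\, d_w^{-1}w+\sum_{\ell(v)<\ell(w)}S'v .
\end{equation}
Here $d_w$ is a product of affine roots, one for each hyperplane
separating $C$ from $wC$.

Put $\varepsilon=|W|^{-1}\sum_{u\in W}u$. We identify
$(S'\rtimes\Lambda)^W$ with $\varepsilon\cK\varepsilon$ by $f\mapsto
f\varepsilon$.

\subsection{Walls and their equations}

Let $\Xi$ be the set of triples $\xi=(i,\chi,n)$ with $\chi\in O_i$ and
$n\in\bbZ$. Fix an irrational number $c\in(0,1)$. To $\xi$ we attach an
element of $S$ and a function on $\ft_\bbR$,
\[
h_\xi=\chi+m_i+(n+\tfrac12)\hbar,\qquad \bar h_\xi=\chi+n+c .
\]
The zero set of $\bar h_\xi$ is called a {\em wall}. A wall has no
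rational points, so it is not a root hyperplane. The group $\hW$ acts
on $\Xi$ by
\[
u(i,\chi,n)=(i,u\chi,n),\qquad
t_\lambda(i,\chi,n)=(i,\chi,n-\chi(\lambda)),
\]
and both $h_\xi$ and $\bar h_\xi$ depend equivariantly on $\xi$.

If $\eta\in\ft_\bbR$ lies on no wall, set $\Sigma(\eta)=\{\xi\mid\bar
h_\xi(\eta)>0\}$. Then $w\Sigma(\eta)=\Sigma(w\eta)$, and
$\Sigma_0=\Sigma(0)$ consists of the triples with $n\geq0$. From now on
$\Sigma,\Sigma',\ldots$ denote subsets of $\Xi$ that differ from
$\Sigma_0$ in finitely many elements. Define
\[
E(\Sigma',\Sigma)=\prod_{\xi\in\Sigma'\setminus\Sigma}h_\xi .
\]
Clearly $E(\Sigma'',\Sigma)$ divides
$E(\Sigma'',\Sigma')E(\Sigma',\Sigma)$. The two are equal if the three
sets come from three points taken in order along a line. For $w\in\hW$
with $w(0)=\lambda$ we have
\begin{equation}\label{E}
E_\lambda:=E(\Sigma_0,w\Sigma_0)=\prod_{(i,\chi)}\
\prod_{0\leq n<-\chi(\lambda)}\bigl(\chi+m_i+(n+\tfrac12)\hbar\bigr).
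\end{equation}

\subsection{Quantizations and their periods}\label{facts}

We state the published results on quantization that we need. Let $X$ be
a conical symplectic singularity whose bracket has degree $-2$. Choose
a $\bbQ$-factorial terminalization $Y$, put $\fP=H^2(Y^\reg,\bbC)$ and
let $W_X$ be the Namikawa Weyl group. Let $\cY\to\fP$ be the universal
Poisson deformation of $Y$. Its fibres are denoted by $Y_\nu$, and
$X_\nu=\Spec\bbC[Y_\nu]$. Let $\cD$ be the canonical quantization of
$\cY^\reg$ over $\fP$ in the sense of \cite{BK}. Its graded global
sections form an algebra $\cU$ over $\bbC[\fP][\hbar]$, with $\fP^*$
and $\hbar$ in degree $2$. The canonical quantization of $X$ is the
fibre of $\cU$ at $(\nu,\hbar)=(0,1)$.

\begin{enumerate}
\item[(Q1)] (\cite{L2}, \S3; see also \cite{ACET}.) The group $W_X$
acts on $\cU$, and $\cU$ is the pull-back of $\cU^{W_X}$ along
$\fP\to\fP/W_X$. Let $\cA$ be a nonnegatively graded algebra, free over
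a central subalgebra $\bbC[\mu,\hbar]$ with $\deg\mu=\deg\hbar=2$.
Suppose that $\cA/\hbar\cA$ is commutative and that
$\cA/(\mu,\hbar)=\bbC[X]$ as a graded Poisson algebra. Then $\cA$ is
the pull-back of $\cU^{W_X}$ along $(\varphi,\hbar)$ for a morphism
\[
\varphi:\bbC^2\longrightarrow\fP/W_X\quad\mbox{with}\quad
\varphi(z\mu,z\hbar)=z\cdot\varphi(\mu,\hbar).
\]
Here $z$ acts on $\fP$ as a scalar.

\item[(Q2)] (\cite{N1}, \cite{N2}, \cite{N3}.) Each $X_\nu$ has
symplectic singularities, and $Y_\nu\to X_\nu$ is projective,
birational and crepant. The Gauss--Manin connection identifies
$H^2(Y_\nu^\reg,\bbC)$ with $\fP$, and the class of the symplectic form
with $\nu$. Transversally to a leaf of codimension two in $X$, the
family $X_\nu$ is the deformation of a Kleinian singularity given by
the corresponding component of $\nu$. In particular, if $\nu$ has a
nontrivial stabilizer in $W_X$, then $X_\nu$ is singular in codimension
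two.
\end{enumerate}

The references state (Q1) for filtered algebras, that is, at $\hbar=1$.
The graded form follows by taking Rees algebras. The filtered
isomorphism can be chosen to respect the parity of degrees, because the
possible choices form a torsor under a unipotent group.

A formal quantization $\cQ$ of a smooth symplectic variety $U$ has a
period $\Per(\cQ)\in H^2(U,\bbC)[[\hbar]]$, see \cite{BK}. Its constant
term is the class of the symplectic form, and it is compatible with
restriction to open subsets.

\begin{enumerate}
\item[(Q3)] (\cite{BK}, \S6.) Let $\nu(\hbar)\in\fP[[\hbar]]$, and let
$U\subseteq Y_{\nu(0)}^\reg$ be open with $H^1(U,\cO)=H^2(U,\cO)=0$.
The quantization of $U$ obtained by specializing $\cD$ along
$\nu(\hbar)$ has period $\nu(\hbar)|_U$.

\item[(Q4)] (\cite{L1}, \S2.3.) If $\cQ$ has an anti-automorphism that
sends $\hbar$ to $-\hbar$ and is the identity modulo $\hbar$, then
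$\Per(\cQ)$ is an even function of $\hbar$.

\item[(Q5)] (\cite{BGKP}, Theorem 1.1.4, applied to the diagonal in
$U\times U$; compare \cite{BPW}, \S5.1.) If a line bundle on $U$
deforms to a complete $\hbar$-flat $(\cQ,\cQ')$-bimodule, then the
coefficients of $\hbar^j$ in $\Per(\cQ)$ and $\Per(\cQ')$ agree for
$j\geq2$.
\end{enumerate}

\section{The algebra of a weight system}\label{algebra}

Define
\begin{equation}\label{H}
H(\Sigma',\Sigma)=\Bigl\{\,\sum_w f_w w\in\cN\ \Bigm|\
f_w\in E(\Sigma',w\Sigma)S'\mbox{ for all }w\in\hW\Bigr\}.
\end{equation}
The coefficient of $vw$ in $(f_vv)(g_ww)$ is $f_v\,v(g_w)$, and
$E(\Sigma'',vw\Sigma)$ divides
$E(\Sigma'',v\Sigma')E(v\Sigma',vw\Sigma)$. Therefore
\begin{equation}\label{comp}
H(\Sigma'',\Sigma')\,H(\Sigma',\Sigma)\subseteq H(\Sigma'',\Sigma).
\end{equation}
So $H=H(\Sigma_0,\Sigma_0)$ is an algebra. It contains $S$, $W$ and the
elements $E_{w(0)}w$ for $w\in\hW$. We set
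\[
A=\varepsilon H\varepsilon .
\]
Thus $A$ consists of the elements $\sum f_\lambda t_\lambda$ of
$\varepsilon\cN\varepsilon$ with $f_\lambda\in E_\lambda S'$ for all
$\lambda$.

\begin{lem}\label{basis}
As a left $S$-module $H$ is free, with a basis $b_w$, $w\in\hW$, such
that
\[
b_w\in\pm E_{w(0)}\,\partial_w+\sum_{\ell(v)<\ell(w)}S\,\partial_v .
\]
\end{lem}

\begin{proof}
Fix $w$ and put $l=\ell(w)$. Choose general points $\eta,\eta'\in C$ so
close to $0$ that $\Sigma(\eta)=\Sigma(\eta')=\Sigma_0$. The segment
from $\zeta_0=\eta$ to $\zeta_{l+1}=w\eta'$ meets the hyperplanes of
affine roots $a_1,\ldots,a_l$, in this order, at distinct points
$\zeta_1,\ldots,\zeta_l$ that lie on no wall. Put
$e_j=E(\Sigma(\zeta_j),\Sigma(\zeta_{j+1}))$ and
\[
b_w=e_0\,\partial_{a_1}\,e_1\,\partial_{a_2}\cdots
\partial_{a_l}\,e_l\;w .
\]
We have $e_j\in H(\Sigma(\zeta_j),\Sigma(\zeta_{j+1}))$ and $w\in
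H(w\Sigma_0,\Sigma_0)$. Since $s_{a_j}$ fixes $\zeta_j$, we also have
$\partial_{a_j}\in H(\Sigma(\zeta_j),\Sigma(\zeta_j))$. Hence $b_w\in
H$ by \eqref{comp}.

The group elements occurring in $b_w$ have the form
$s_{a_{j_1}}\cdots s_{a_{j_k}}w$ with $j_1<\cdots<j_k$. The segment
gives a reduced expression for $w$, and this element is obtained from
it by deleting the letters in positions $j_1,\ldots,j_k$. So it has
length less than $l$ unless $k=0$. The coefficient of $w$ is therefore
\[
\frac{e_0e_1\cdots e_l}{a_1\cdots a_l}=\pm\frac{E_{w(0)}}{d_w},
\]
and $b_w$ has the required form by \eqref{tri}. In particular the $b_w$
are linearly independent.

Now let $x=\sum c_w\partial_w\in H$, and take $w$ of maximal length
with $c_w\neq0$. The coefficient of $w$ in $x$ is $\pm c_w/d_w$, and it
lies in $E_{w(0)}S'$. No $h_\xi$ has a factor in common with an affine
root, so $E_{w(0)}$ divides $c_w$ in $S$. Subtracting multiples of the
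$b_w$ and using induction on the length, we see that the $b_w$ span
$H$.
\end{proof}

Suppose we are given a homomorphism $\bbC[m,\hbar]\to R$, where $R$ is
$\bbC$ or a polynomial ring. A subscript $R$ denotes base change to
$R$.

\begin{lem}\label{spec}
\begin{enumerate}
\item The maps $\cN_R\to\cK_R$ and $H_R\to\cK_R$ are injective.
\item If the images of the $h_\xi$ in $S_R$ are prime to those of the
affine roots, then $H_R$ is the subalgebra of $\cN_R$ defined by the
conditions in \eqref{H} for $\Sigma=\Sigma'=\Sigma_0$.
\end{enumerate}
\end{lem}

\begin{proof}
The elements $d_w$ and $E_\lambda$ are nonzero in $S_R$, so part 1
follows from \eqref{tri} and Lemma \ref{basis}. For part 2 repeat the
last paragraph of the preceding proof over $R$.
\end{proof}

In particular $A/\hbar A$ is commutative. Its Poisson bracket is the
restriction of the one given by
$\{\chi,t_\lambda\}=\chi(\lambda)t_\lambda$, with all other brackets of
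generators equal to zero.

We grade $\cK$ by placing $\ft^*$, $m_i$ and $\hbar$ in degree $2$, $W$
in degree $0$ and $t_\lambda$ in degree $\sum_{(i,\chi)}\chi(\lambda)$.
The last expression is $W$-invariant, so it vanishes on coroots. Hence
$\cN$, $H$ and $A$ are graded. If $w(0)=\lambda$, then $b_w$ is
homogeneous of degree $\sum_{(i,\chi)}|\chi(\lambda)|-2\ell(w)$, which
differs from $d(\lambda)$ by a bounded amount. So if $d(\lambda)>0$ for
$\lambda\neq0$, the grading of $A$ is bounded below. Being a graded
direct summand of $H$, the algebra $A$ is then a graded free
$\bbC[m,\hbar]$-module.

\begin{lem}\label{anti}
The algebra $A$ has an anti-automorphism $\tau$ that fixes each $m_i$,
sends $\hbar$ to $-\hbar$ and is the identity modulo $\hbar$.
\end{lem}

\begin{proof}
There is an anti-involution $*$ of $\cK$ that fixes $\ft^*$, the $m_i$
and the $t_\lambda$, and satisfies $\hbar^*=-\hbar$ and
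$u^*=\det(u)u^{-1}$ for $u\in W$. If $a$ is an affine root then so is
$a^*$, and $s_a^*=-s_{a^*}$. Hence
\[
\partial_a^*=(1+s_{a^*})(a^*)^{-1}=\partial_{a^*},
\]
and $*$ preserves $\cN$. From \eqref{E} we get
$t_\lambda(E_\lambda^*)=E_\lambda$. It follows that
\[
(E_\lambda t_\lambda u)^*=\pm E_{u^{-1}\lambda}\,t_{u^{-1}\lambda}u^{-1},
\]
so $*$ preserves $H$.

Let $\delta$ be the product of the positive roots and $w_0$ the longest
element of $W$. Then $\delta\varepsilon=\varepsilon^*\delta$ and
$\delta^{-1}\varepsilon^*=\pm|W|^{-1}\partial_{w_0}$, and both of these
elements lie in $H$. Thus
\[
\tau(x)=\delta^{-1}x^*\delta
=(\delta^{-1}\varepsilon^*)\,x^*\,(\delta\varepsilon)
\]
defines an anti-automorphism of $A$. Modulo $\hbar$ we have
$(f\varepsilon)^*=f\varepsilon^*$ for $W$-invariant $f$, and therefore
$\tau(f\varepsilon)=f\varepsilon$.
\end{proof}

Let $\cP\subseteq(\bbC(\ft)[\Lambda])^W$ be the algebra $A(0,0)$ for
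the empty weight system. By \cite{KK} it is the equivariant homology of
the affine Grassmannian of $G$, embedded by localization to the torus
fixed points. So it is the coordinate ring of the Coulomb branch of
$(G,0)$. The variety $\Spec\cP$ is the universal centralizer of the
dual group, and it is smooth \cite{BFM}.

\section{Deformation by distinct masses}\label{masses}

Throughout this section the hypotheses of Theorem C are in force. Fix
distinct positive integers $\theta_1,\ldots,\theta_s$, and set
$X_\theta=\Spec A(\theta,0)$.

Apply (Q1) to the algebra $\cA$ obtained from $A$ by putting
$m_i=\theta_i\mu$, and let $\varphi$ be the resulting morphism. Choose
$\nu_0\in\fP$ above $\varphi(1,0)$. Then $X_\theta\cong X_{\nu_0}$, so
$X_\theta$ has symplectic singularities by (Q2).

The next lemma is the only place where primitivity is used. For the
Coulomb branches of \cite{BFN}, a more precise relation between leaves
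and their images in $\ft/W$ is proved in \cite{W3}, Lemma 3.2.

\begin{lem}\label{terminal}
The singular locus of $X_\theta$ has codimension at least $4$.
\end{lem}

\begin{proof}
By Lemma \ref{basis} the map $\pi:X_\theta\to\ft/W$ is flat. We first
show that $X_\theta$ is smooth over the complement of a closed subset
$Z\subseteq\ft/W$ of codimension at least two.

The hyperplanes $\chi+\theta_i=0$ in $\ft$, for the various pairs
$(i,\chi)$, are distinct, because the $\chi$ are primitive and the
$\theta_i$ are positive and distinct. None of them is the kernel of a
root. Let $Z$ be the image of the set of points that lie on one of
these hyperplanes and also on a second one or on the kernel of a root.

By Lemma \ref{spec}, the algebras $A(\theta,0)$ and $\cP$ become equal
when we invert $\prod(\chi+\theta_i)$. So $X_\theta$ is smooth over the
image of any point that lies on none of the hyperplanes. Now let
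$x\in\ft$ lie on exactly one of them, say $h=\chi+\theta_i=0$, and on
the kernel of no root. The stabilizer of $x$ in $W$ is trivial. Over an
\'etale neighbourhood of the image of $x$, the variety $X_\theta$
therefore agrees with the spectrum of
\[
\bigoplus_{\lambda\in\Lambda}\bbC[\ft]\,
h^{\max(0,-\chi(\lambda))}\,t_\lambda .
\]
Since $\chi$ is primitive, this spectrum is the product of a torus of
dimension $r-1$ with the hypersurface $yz=h$ in $\ft\times\bbC^2$. It
is smooth, as claimed.

The singular locus is a union of symplectic leaves, which have even
dimension \cite{Ka}. Suppose that it has a component $L$ of codimension
two. Then $\pi(L)\subseteq Z$, and in particular $r\geq2$. Choose
relatively prime $f_1,f_2\in\bbC[\ft]^W$ that vanish on $Z$. By
flatness, $L$ is a component of their common zero set in $X_\theta$.

Near a general point of $L$, the analytic space $X_\theta$ is the
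quotient of a symplectic manifold $(M,\omega)$ of dimension $2r$ by a
finite group $\Gamma$, and the preimage of $L$ is $M^\Gamma$, see
\cite{N1}, \S1. After shrinking $M$, the map $F=(f_1,f_2):M\to\bbC^2$
has fibres of pure dimension $2r-2$, and $F^{-1}(0)=M^\Gamma$ as a set.
Since $\{f_1,f_2\}=0$ we have $df_1\wedge df_2\wedge\omega^{r-1}=0$. So
$\omega^{r-1}$ vanishes on the general fibre of $F$.

Let $\rho\geq0$ be a smooth function with compact support in $M$, not
identically zero on $M^\Gamma$. The integral of
$\rho\,\omega^{r-1}\wedge\overline{\omega}^{\,r-1}$ over the fibres of
$F$, counted with multiplicities, is continuous on $\bbC^2$ by
\cite{Ki}. Hence it vanishes at $0$. This is impossible, because
$M^\Gamma$ is a symplectic submanifold of dimension $2r-2$.
\end{proof}

Let $A_1$ and $A_2$ be the $\bbC[\hbar]$-algebras obtained from $\cA$
by putting $\mu=1$ and $\mu=1+\hbar$ respectively. Both reduce to
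$\bbC[X_\theta]$ modulo $\hbar$.

\begin{lem}\label{bimodule}
There is an $(A_1,A_2)$-bimodule $B$, flat over $\bbC[\hbar]$, such
that $B/\hbar B$ is isomorphic as a bimodule to a nonzero ideal of
$\bbC[X_\theta]$.
\end{lem}

\begin{proof}
We work over $R=\bbC[\hbar]$ with $m_i=\theta_i$, and we use \eqref{H}
to define subsets $H_R(\Sigma',\Sigma)$ of $\cN_R$. They satisfy
\eqref{comp}. Let $\Sigma_1$ be the set of triples $(i,\chi,n)$ with
$n\geq\theta_i$. Replacing $m_i$ by $m_i+\theta_i\hbar$ changes
$h_{(i,\chi,n)}$ into $h_{(i,\chi,n+\theta_i)}$, and this shift of
indices commutes with $\hW$. So by Lemma \ref{spec},
\[
A_1=\varepsilon H_R(\Sigma_0,\Sigma_0)\varepsilon,\qquad
A_2=\varepsilon H_R(\Sigma_1,\Sigma_1)\varepsilon .
\]
Put $B=\varepsilon H_R(\Sigma_0,\Sigma_1)\varepsilon$. It is an
$(A_1,A_2)$-bimodule by \eqref{comp}. Since $\Sigma_1\subseteq\Sigma_0$
we have $B\subseteq A_1$. Since $\hbar$ is prime to every $h_\xi$ we
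have $B\cap\hbar A_1=\hbar B$. Thus $B/\hbar B$ is an ideal of
$\bbC[X_\theta]$. It is nonzero because $B$ contains
$E(\Sigma_0,\Sigma_1)\varepsilon$. Modulo $\hbar$ both actions are
given by multiplication in the commutative ring
$(\bbC(\ft)[\Lambda])^W$, so they agree.
\end{proof}

\section{Main results}\label{main}

\subsection{Proof of Proposition B}

Let $\cC$ be the coordinate ring of the deformation of the Coulomb
branch defined by the action of $\bbC^\times$ on $N$ by scalars,
\cite{BFN}, \S3(viii). It is an algebra over $R=\bbC[\mu]$, and
$\cC/\mu\cC$ is the coordinate ring of the Coulomb branch. Put
\[
F_\lambda=\prod_{\chi}(\chi+\mu)^{\max(0,-\chi(\lambda))},
\]
where $\chi$ runs over the weights of $N$. By \cite{BFN}, \S\S5 and
6(i), there is an embedding of $\cC$ in $\cP[\mu]$ with the following
properties.

\begin{enumerate}
\item In each element of $\cC$ the coefficient of $t_\lambda$ is
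divisible by $F_\lambda$, once the roots are inverted.
\item The ring $\cC$ is spanned by elements indexed by a dominant
coweight $\lambda$ and a polynomial $g\in R[\ft]$ invariant under the
stabilizer of $\lambda$. In such an element the coefficient of
$t_\lambda$ is $gF_\lambda/c_\lambda$, where $c_\lambda$ is a product
of roots that does not depend on $N$. All other dominant coweights that
occur are smaller than $\lambda$.
\end{enumerate}

Property 2 holds in particular for $N=0$, where $\cC=\cP[\mu]$. As
$F_\lambda$ is prime to the roots, induction on the dominance order
shows that $\cC$ consists of all elements of $\cP[\mu]$ with property
1. This is the description given in \cite{T}.

Now take $\Psi=\Psi(N)$. Specialize $\hbar$ to $0$, and $m_i$ to
$\mu/k$ if $O_i$ is one of the $k$ orbits that replace an orbit $kO$.
For $\chi=k\beta$ we have
\[
(\chi+\mu)^{\max(0,-\chi(\lambda))}=\mbox{const}\cdot
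\bigl((\beta+\mu/k)^{\max(0,-\beta(\lambda))}\bigr)^k
\]
with a nonzero constant. So $E_\lambda$ specializes to a nonzero scalar
multiple of $F_\lambda$, and Lemma \ref{spec} gives $A_R=\cC$. Hence
$A(0,0)=\cC/\mu\cC$.

In both gradings $F_\lambda t_\lambda$ has degree
$\sum|\chi(\lambda)|$, so they coincide. Both Poisson brackets are
restrictions of the standard bracket on $\bbC(\ft)[\Lambda]$, up to a
sign convention. The sign is immaterial, since multiplication by
$(\sqrt{-1})^j$ in degree $j$ reverses it. \qed

\subsection{Proof of Theorem C}

We keep the notation of \S\ref{masses}, and put $U=X_\theta^\reg$. The
variety $X_\theta$ is Cohen--Macaulay, so Lemma \ref{terminal} gives
$H^1(U,\cO)=H^2(U,\cO)=0$. It also shows that $X_\theta$ is terminal
\cite{N0}. The crepant morphism $Y_{\nu_0}\to X_\theta$ is therefore
small, and $U$ is an open subset of $Y_{\nu_0}^\reg$ whose complement
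has codimension at least two.

Let $U^\circ\subseteq U$ be the open set on which the ideal $B/\hbar B$
of Lemma \ref{bimodule} is invertible. Its complement also has
codimension at least two. By (Q2) the restriction map
\begin{equation}\label{inj}
\fP=H^2(Y_{\nu_0}^\reg,\bbC)\longrightarrow H^2(U^\circ,\bbC)
\end{equation}
is thus injective.

By Lemma \ref{terminal} and (Q2), the stabilizer of $\nu_0$ in $W_X$ is
trivial. So $\fP\to\fP/W_X$ is \'etale at $\nu_0$, and
$\varphi(1,\hbar)$ lifts to a power series
\[
\nu(\hbar)=\nu_0+\nu_1\hbar+\nu_2\hbar^2+\cdots\in\fP[[\hbar]].
\]
Since $\varphi$ is homogeneous, the series
\[
\nu'(\hbar)=(1+\hbar)\,\nu\Bigl(\frac{\hbar}{1+\hbar}\Bigr)
\]
is a lift of $\varphi(1+\hbar,\hbar)$, with the same constant term.

Let $\cQ_1$ and $\cQ_2$ be the formal quantizations of $U$ obtained
from $A_1$ and $A_2$ by $\hbar$-adic completion and localization. By
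(Q1) they are the specializations of $\cD$ along $\nu(\hbar)$ and
$\nu'(\hbar)$. So by (Q3),
\[
\Per(\cQ_1)=\nu(\hbar)|_U,\qquad \Per(\cQ_2)=\nu'(\hbar)|_U .
\]
Lemma \ref{anti}, (Q4) and the injectivity of \eqref{inj} show that
$\nu_1=0$.

The same completion and localization turn $B$ into a
$(\cQ_1,\cQ_2)$-bimodule on $U^\circ$ that deforms a line bundle. By
(Q5) and \eqref{inj}, the series
\[
\nu'(\hbar)-\nu(\hbar)=\nu_0\hbar+\sum_{j\geq2}\nu_j\hbar^j
\bigl((1+\hbar)^{1-j}-1\bigr)
\]
has no terms of degree $\geq2$. If $j\geq2$ were minimal with
$\nu_j\neq0$, the coefficient of $\hbar^{j+1}$ would be
$(1-j)\nu_j\neq0$. Hence $\nu(\hbar)=\nu_0$.

It follows that the morphism $\hbar\mapsto\varphi(1,\hbar)$ is
constant. For $\mu\neq0$ we obtain
\[
\varphi(\mu,1)=\mu\cdot\varphi(1,\mu^{-1})=\mu\cdot\varphi(1,0).
\]
Letting $\mu$ tend to $0$ gives $\varphi(0,1)=0$. So $A(0,1)$ is the
fibre of $\cU$ at $(0,1)$, which is the canonical quantization. \qed

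\subsection{Proof of Proposition D}

Specialize $\hbar$ to $1$ and the $m_i$ to the given complex numbers.
We continue to write $H$ for the resulting algebra, which embeds in
$\bbC(\ft)\rtimes\hW$ by Lemma \ref{spec}. A nonzero corner of a simple
ring is simple, so it is enough to prove that $H$ is simple.

Let $I$ be a nonzero ideal of $H$. Choose $0\neq y=\sum f_ww\in I$ with
as few terms as possible, and fix $v$ with $f_v\neq0$. For
$g\in\bbC[\ft]$ the element $v(g)y-yg$ of $I$ has fewer terms, so it is
zero. As $\hW$ acts faithfully on $\ft$, this forces $y=f_vv$. Multiply
$y$ on the right by $E_{v^{-1}(0)}v^{-1}$ and clear denominators. We
find that $J=I\cap\bbC[\ft]$ is nonzero.

Suppose that $I\neq H$. Then $J$ has a zero $x\in\ft$. For
$\lambda\in\Lambda$ put $r_\lambda=E_\lambda t_\lambda\in H$. If $f\in
J$, then $J$ contains
\begin{equation}\label{shift}
r_{-\lambda}\,f\,r_\lambda=P_\lambda\cdot t_{-\lambda}(f),
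\qquad P_\lambda=E_{-\lambda}\,t_{-\lambda}(E_\lambda).
\end{equation}
Here $t_{-\lambda}(f)(x)=f(x+\lambda)$. By \eqref{E}, every linear
factor of $P_\lambda$ has one of the forms
\begin{equation}\label{factors}
\chi+m_i+n+\tfrac12\ \mbox{ with }\chi(\lambda)>0,\qquad
\chi+m_i-n-\tfrac12\ \mbox{ with }\chi(\lambda)<0,
\end{equation}
where $\chi\in O_i$ and $n\geq0$.

Consider the pairs $(i,\chi)$ with $|\re(\chi(x)+m_i)|\geq1/2$. Let
$V\subseteq\ft_\bbR$ be the open cone on which, for each such pair,
$\chi$ is nonzero and has the sign of $\re(\chi(x)+m_i)$. Since $|\re
m_i|<1/2$, the real part of $x$ belongs to $V$. So $V$ is nonempty, and
$V\cap\Lambda$ is Zariski dense in $\ft$.

If $\lambda\in V\cap\Lambda$, none of the factors \eqref{factors}
vanishes at $x$. Then \eqref{shift} shows that $f(x+\lambda)=0$ for all
$f\in J$. Hence $J=0$, a contradiction. \qed

\subsection{Proof of Theorem A}

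Take $\Psi=\Psi(N)$. By Proposition B and \cite{Be}, the hypotheses of
Theorem C hold and $X$ is the Coulomb branch of $(G,N)$. Its canonical
quantization is therefore $A(0,1)$, which is simple by Proposition D.
\qed

\section{Examples}\label{examples}

\begin{enumerate}
\item {\bf The role of primitivity.} Let $G=\bbC^\times$ act on
$N=\bbC$ with weight $k\geq2$, and let $x$ be the coordinate on $\ft$.
The Coulomb branch is the Kleinian singularity of type $A_{k-1}$. The
system $\Psi(N)$ consists of $k$ copies of $\{x\}$. So the canonical
quantization is the generalized Weyl algebra with generators
$x,r_1,r_{-1}$ in which
\[
r_{-1}r_1=(x+\tfrac12)^k,\qquad r_1r_{-1}=(x-\tfrac12)^k .
\]
The system with the single orbit $\{kx\}$ gives instead
\[
r_{-1}r_1=\prod_{n=0}^{k-1}(kx+m+n+\tfrac12).
\]
This is the quantization of \cite{BFN}, namely the fixed ring of the
first Weyl algebra under a cyclic group of order $k$. The polynomial
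has distinct roots for every $m$, so this quantization is never the
canonical one.

\item {\bf The bound on the masses.} Take $G=\bbC^\times$, two copies
of $\{x\}$ and $m=(\frac12,-\frac12)$. Then $r_{-1}r_1=x(x+1)$ and
$r_1r_{-1}=x(x-1)$. So $A(m,1)$ has a one dimensional module, on which
$x$ and $r_{\pm1}$ act by zero. The strict inequality in Proposition D
cannot be relaxed.

\item {\bf Slices in affine Grassmannians.} The transversal slices
between spherical Schubert varieties in the affine Grassmannian of a
simply laced group are conical Coulomb branches of quiver gauge
theories \cite{BFN2}. By Theorem A all their canonical quantizations
are simple. Many of these slices have no symplectic resolution, for
instance the closure of the minimal nilpotent orbit in type $E_8$.

\item {\bf Arbitrary gauge groups.} Let $G$ be any connected reductive
group and $N_0$ any $G$-module whose kernel is finite. The weights of
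$N_0$ span $\ft^*$, so Theorem A applies to $N=N_0^{\oplus k}$ for all
large $k$. It also applies to every good or ugly quiver gauge theory,
including those of wild quivers and of quivers with loops.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{ACET} F. Ambrosio, G. Carnovale, F. Esposito and L. Topley,
Universal filtered quantizations of nilpotent Slodowy slices, {\em J.
Noncommut. Geom.} {\bf 18} (2024).

\bibitem{BGKP} V. Baranovsky, V. Ginzburg, D. Kaledin and J. Pecharich,
Quantization of line bundles on Lagrangian subvarieties, {\em Selecta
Math.} {\bf 22} (2016), 1--25.

\bibitem{Be} G. Bellamy, Coulomb branches have symplectic
singularities, {\em Lett. Math. Phys.} {\bf 113} (2023).

\bibitem{BFM} R. Bezrukavnikov, M. Finkelberg and I. Mirkovi\'c,
Equivariant homology and $K$-theory of affine Grassmannians and Toda
lattices, {\em Compos. Math.} {\bf 141} (2005), 746--768.

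\bibitem{BK} R. Bezrukavnikov and D. Kaledin, Fedosov quantization in
algebraic context, {\em Mosc. Math. J.} {\bf 4} (2004), 559--592.

\bibitem{BPW} T. Braden, N. Proudfoot and B. Webster, Quantizations of
conical symplectic resolutions I: local and global structure, {\em
Ast\'erisque} {\bf 384} (2016), 1--73.

\bibitem{BFN} A. Braverman, M. Finkelberg and H. Nakajima, Towards a
mathematical definition of Coulomb branches of $3$-dimensional
$\mathcal N=4$ gauge theories, II, {\em Adv. Theor. Math. Phys.} {\bf
22} (2018), 1071--1147.

\bibitem{BFN2} A. Braverman, M. Finkelberg and H. Nakajima, Coulomb
branches of $3d$ $\mathcal N=4$ quiver gauge theories and slices in the
affine Grassmannian, {\em Adv. Theor. Math. Phys.} {\bf 23} (2019),
75--166.

\bibitem{FO} V. Futorny and S. Ovsienko, Galois orders in skew monoid
rings, {\em J. Algebra} {\bf 324} (2010), 598--630.

\bibitem{Ka} D. Kaledin, Symplectic singularities from the Poisson
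point of view, {\em J. Reine Angew. Math.} {\bf 600} (2006), 135--156.

\bibitem{Ki} J.R. King, The currents defined by analytic varieties,
{\em Acta Math.} {\bf 127} (1971), 185--220.

\bibitem{Kl} D. Klyuev, Residue construction of quantized Coulomb
branches, arXiv:2608.01379.

\bibitem{KK} B. Kostant and S. Kumar, The nil Hecke ring and cohomology
of $G/P$ for a Kac--Moody group $G$, {\em Adv. Math.} {\bf 62} (1986),
187--237.

\bibitem{L1} I. Losev, Isomorphisms of quantizations via quantization
of resolutions, {\em Adv. Math.} {\bf 231} (2012), 1216--1270.

\bibitem{L2} I. Losev, Deformations of symplectic singularities and
orbit method for semisimple Lie algebras, {\em Selecta Math.} {\bf 28}
(2022).

\bibitem{L3} I. Losev, Harish-Chandra bimodules over quantized
symplectic singularities, arXiv:1810.07625.

\bibitem{LMM} I. Losev, L. Mason-Brown and D. Matvieievskyi, Unipotent
ideals and Harish-Chandra bimodules, arXiv:2108.03453.

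\bibitem{MV} I.M. Musson and M. Van den Bergh, Invariants under tori of
rings of differential operators and related topics, {\em Mem. Amer.
Math. Soc.} {\bf 136} (1998), no. 650.

\bibitem{N0} Y. Namikawa, A note on symplectic singularities,
arXiv:math/0101028.

\bibitem{N1} Y. Namikawa, Poisson deformations of affine symplectic
varieties, {\em Duke Math. J.} {\bf 156} (2011), 51--85.

\bibitem{N2} Y. Namikawa, Poisson deformations of affine symplectic
varieties, II, {\em Kyoto J. Math.} {\bf 50} (2010), 727--752.

\bibitem{N3} Y. Namikawa, Poisson deformations and birational geometry,
{\em J. Math. Sci. Univ. Tokyo} {\bf 22} (2015), 339--359.

\bibitem{T} C. Teleman, The r\^ole of Coulomb branches in 2D gauge
theory, {\em J. Eur. Math. Soc.} {\bf 23} (2021), 3497--3520.

\bibitem{W1} B. Webster, Koszul duality between Higgs and Coulomb
categories $\mathcal O$, arXiv:1611.06541.

\bibitem{W2} B. Webster, Gelfand--Tsetlin modules in the Coulomb
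context, arXiv:1904.05415.

\bibitem{W3} B. Webster, Symplectic leaves of Coulomb branches,
arXiv:2612.35032.

\end{thebibliography}
\end{document}
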